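\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\bd}{\mathbf d}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Descended BGG complexes]{Descended BGG complexes on special
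symplectic manifolds;\\ cohomology and the compact case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Sala\v c associated a family of differential complexes to
any special symplectic connection. They expressed the cohomology in
terms of the Lefschetz map for quotients of open subsets of the
homogeneous model, assuming that a certain Lie algebra element $X$ acts
with complementary kernel and image. We prove that such a description
holds, with local coefficients, on every compact special symplectic
manifold which is not flat, for all types and all representations. It
also holds on every simply connected one, and in the original setting
no assumption on $X$ is needed. It fails on flat tori.

The main step is a rigidity theorem: on a compact special symplectic
manifold, either the connection is flat or $X$ is semisimple with
imaginary eigenvalues. As a consequence, a connection of Ricci type on
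a compact manifold of dimension at least four is flat or comes from a
pseudo--K\"ahler metric of constant holomorphic sectional curvature. In
particular, all such connections on tori are flat.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Special symplectic connections were introduced by Cahen and
Schwachh\"ofer in \cite{CS}. They live on symplectic manifolds
$(M,\omega)$ of dimension $2n\geq4$ and comprise the connections of
Ricci type, the Bochner--K\"ahler connections of any signature, the
Bochner--bi--Lagrangean connections, and the connections of special
symplectic holonomy. Each type is governed by a simple Lie algebra $\g$
with a contact grading. Each connection of that type determines an
element $X\in\g$ up to conjugation, and locally $M$ is the quotient of
the homogeneous contact manifold $G/P$ by the flow of $X$.

In \cite{PCS3}, \v Cap and Sala\v c pushed the
Bernstein--Gelfand--Gelfand (BGG) complex of a representation $\V$ of
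$G$ down to $M$. The resulting complexes include those used by Eastwood
and Goldschmidt \cite{EG} in integral geometry, where the essential
input is information on the cohomology. This cohomology is computed in
Theorems 4.4 and 4.5 of \cite{PCS3} under two hypotheses. First, $M$
has to be globally a quotient of an open subset of $G/P$. Second, the
kernel and the image of $X$ in $\V$ have to be complementary. The case
of $\C P^n$ is worked out in Theorem 4.6 there.

Later work has dealt with vector bundles on $M$ whose curvature is
$\omega$ times an endomorphism. Eastwood and Slov\'ak \cite{ES1,ES2}
attached an elliptic complex to any such bundle, identified its local
cohomology with the kernel and the cokernel of the endomorphism, and
used this to construct the BGG complexes for connections of Ricci type.
Tseng and Zhou \cite{TZ1,TZ2} proved vanishing of the cohomology for
invertible endomorphisms and classified these bundles. A description of
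the global cohomology by the Lefschetz map, however, depends on the
Jordan type of the endomorphism, and for special symplectic connections
there are many local models in which $X$ is not semisimple.

\smallskip

The purpose of this article is to remove both hypotheses. The kernel and
the cokernel of $X$ define flat bundles $\cW_1$ and $\cW_2$ on $M$. Let
$\bH^k(M,\V)$ be the cohomology of the BGG complex and let $L$ be the
product with $[\omega]$. Our main result, Theorem \ref{main}, is that
\begin{multline*}
H^{k-2}(M,\cW_1)\xrightarrow{L}H^k(M,\cW_1)\to\bH^k(M,\V)\\
\to H^{k-1}(M,\cW_2)\xrightarrow{L}H^{k+1}(M,\cW_2)
\end{multline*}
is exact for all $\V$ on \emph{every compact special symplectic
manifold which is not flat}. There is no assumption on the type, the
fundamental group or $X$, and no global contactification is needed. The
sequence is also exact on all simply connected special symplectic
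manifolds, and for all the quotients considered in Theorem 4.5 of
\cite{PCS3}. Flat tori show that the exception in the compact case is
necessary.

The homological part of the proof is an adaptation of known techniques.
The new ingredient is Theorem \ref{dichotomy}, which says that on a
compact manifold either the connection is flat or $\ad(X)$ is
semisimple with imaginary eigenvalues. The closest earlier result
covering all types is Theorem D of \cite{CS}, which classifies the
compact \emph{simply connected} examples. For Bochner--K\"ahler metrics,
compactness is known to imply local symmetry, see \cite{Bryant} and, for
indefinite signature, the account in the introduction of \cite{BR}.
Local symmetry alone does not suffice for our purposes, since there are
non--flat symmetric models with nilpotent $X$.

For connections of Ricci type we go further and determine the local
geometry of all compact examples. This was known for symmetric spaces
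\cite{CGR}, for homogeneous spaces with finite fundamental group
\cite{CGHR1}, and in the simply connected case \cite{CS}. It follows
that any connection of Ricci type on a torus of dimension at least four
is flat. In \cite{CGHR2} this was proved for formal and analytic
deformations of the standard connection.

\smallskip

Section \ref{2} recalls the structure equations and constructs the BGG
complexes directly on $M$. This shows that they are elliptic for all
types. In the presence of a parallel symplectic form, it also removes
the parity conditions from Theorems 3.2 and 3.3 of \cite{PCS3} for
these complexes. Section \ref{3} contains the results on compact
manifolds, Theorems \ref{dichotomy} and \ref{ricci}. In Section \ref{4}
we compute the cohomology and discuss examples.

\section{BGG complexes on special symplectic manifolds}\label{2}

We begin by describing special symplectic connections in a form that is
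uniform for all types. This leads to a complex on $M$ which replaces the
twisted de Rham complex of a contactification. All manifolds are
connected and without boundary.

\subsection{The structure equations}\label{2.1}

Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be a real simple Lie algebra with
a contact grading and $\dim\g_{-1}=2n\geq4$, see \cite{book}. Put
$\g_-=\g_{-2}\oplus\g_{-1}$, $\p_+=\g_1\oplus\g_2$ and
$\p=\g_0\oplus\p_+$. Let $E$ be the grading element and
$\langle\ ,\ \rangle$ the Killing form. Fix $e_\pm\in\g_{\pm2}$ with
$\langle e_-,e_+\rangle=1$. Then $[e_-,e_+]$ is a non--zero multiple of
$E$, and $\ad(e_\mp):\g_{\pm1}\to\g_{\mp1}$ are inverse to each other
up to a non--zero factor. The centralizer $\h$ of $\{e_-,e_+\}$
satisfies $\g_0=\R E\oplus\h$, and $\g$ is generated by $\g_{-1}$ and
$e_+$.

Let $H$ be a Lie group with Lie algebra $\h$, acting on $\g$ by
automorphisms which fix $e_\pm$ and integrate $\ad|_\h$. A
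\emph{special symplectic manifold} is a manifold $M$ with a principal
$H$--bundle $B\to M$, a soldering form $\theta\in\Omega^1(B,\g_{-1})$,
and a torsion--free connection $\eta\in\Omega^1(B,\h)$ which is special
symplectic in the sense of \cite{CS}. Its parallel symplectic form is
defined by
\[
[\theta(v),\theta(w)]=-\omega(v,w)e_-.
\]
We call $M$ \emph{flat} if the curvature of $\eta$ vanishes. All we need
from the theory is the following form of the structure equations, see
Section 4 of \cite{CS}. The objects in it are built from the curvature
and its covariant derivatives, so they exist globally.

\begin{prop}[Cahen--Schwachh\"ofer]\label{structure}
On a special symplectic manifold there are a canonical
$H$--equivariant one--form $\kappa=\theta+\eta+\kappa_1+\kappa_2$ on
$B$, with $\kappa_i$ horizontal and $\g_i$--valued, and a canonical
$H$--equivariant function
\[
X=e_-+X_0+X_1+X_2:B\to e_-+(\h\oplus\g_1\oplus\g_2),
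\]
such that
\begin{equation}\label{se}
d\kappa+\tfrac12[\kappa,\kappa]=-\omega X,\qquad dX+[\kappa,X]=0.
\end{equation}
For a flat connection, $\kappa=\theta+\eta$ and $X=e_-$.
\end{prop}

Denoting by $R$ the curvature of $\eta$, two homogeneous components of
\eqref{se} read
\begin{equation}\label{curv}
[\kappa_1,e_-]=[X_0,\theta],\qquad R=-[\theta,\kappa_1]-\omega X_0.
\end{equation}
Thus $R$ is obtained from $X_0$ by an $H$--equivariant linear map.

\begin{lemma}\label{alg}
(1) If the values of $X$ are highest root vectors in $\g_\C$, then $M$
is flat.

(2) If $\ad(X)^3$ is a multiple of $\ad(X)$, then $X_1=0$ and $X_0$ is
parallel for $\eta$.
\end{lemma}

\begin{proof}
We have $[X,e_+]=[e_-,e_+]=cE$ with $c\neq0$, so
\[
\ad(X)^2e_+=c(2e_--X_1-2X_2)=c(2X-2X_0-3X_1-4X_2).
\]
In case (1), the image of $\ad(X)^2$ is spanned by $X$. This forces
$X=e_-$, and $R=0$ by \eqref{curv}. In case (2), $\ad(X)^3e_+$ lies in
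$\g_0$. Its $\g_{-1}$--component is $-3c[e_-,X_1]$, so $X_1=0$. The
$\h$--component of the second equation in \eqref{se} then is
$dX_0+[\eta,X_0]=0$.
\end{proof}

\subsection{The twisted complex}\label{2.2}

By a \emph{representation} we mean a finite dimensional representation
$\V$ of $\g$ with a compatible action of $H$. This includes the
representations of the group $G$ used in \cite{PCS3}, but it is more
general. For Ricci type we take $H=Sp(2n,\R)\subset Sp(2n+2,\R)$. For
bi--Lagrangean type we take $H=GL(n,\R)$, mapped to $GL(n+2,\R)$ by
$A\mapsto|\det A|^{-1/(n+2)}\operatorname{diag}(1,A,1)$. In both cases
every finite dimensional representation of $\g$ is allowed, without any
parity condition.

The form $\kappa$ induces a linear connection $\nabla$ on
$\cV=B\times_H\V$. By \eqref{se}, $X$ defines a parallel endomorphism of
$\cV$ and the curvature of $\nabla$ is $-\omega X$. Consequently,
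\[
\cW_1:=\ker(X)\qquad\text{and}\qquad\cW_2:=\cV/\im(X)
\]
are flat vector bundles. Following Lemma 1 of \cite{ES2}, let $C^k$ be
the space of expressions $\varphi+\alpha\wedge\psi$, where
$\varphi\in\Omega^k(M,\cV)$, $\psi\in\Omega^{k-1}(M,\cV)$, and $\alpha$
is a formal symbol of degree one. Put
\begin{equation}\label{cone}
\bd(\varphi+\alpha\wedge\psi)=
(d^\nabla\varphi+\omega\wedge\psi)+\alpha\wedge(X\varphi-d^\nabla\psi).
\end{equation}
Since $(d^\nabla)^2=-\omega X$ and $\nabla X=0$, we get $\bd^2=0$.

To compare this with \cite{PCS3}, suppose that $\omega=d\tau$ on an open
set $U\subset M$, and put $\alpha=dt+\tau$ on $U\times\R$. By
\eqref{se}, the form $\kappa+\alpha X$ satisfies the Maurer--Cartan
equation. Modulo $\p$ it equals $\theta+\alpha e_-$, so after extending
the structure group to $P$ it is a flat Cartan connection. The vector
field $\partial_t$ is a transversal symmetry, and the quotient is the
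given structure on $U$, compare \cite{CS,PCS2}. By the uniqueness
statements in Theorem 2.3 of \cite{PCS3}, any parabolic
contactification $q:M^\#\to M$ whose contact form satisfies
$d\alpha=q^*\omega$ is locally of this form.

These local descriptions fit together. Indeed, an element of $P$ which
maps some point of $e_-+\h+\p_+$ into this set lies in $H$, as one sees
from the components of degrees $-2$, $-1$ and $0$. So $q^*B$ is the
subset of the Cartan bundle on which the Cartan connection maps the
symmetry into $e_-+\h+\p_+$. Hence the tractor bundle on $M^\#$ is
$q^*\cV$, with connection $q^*\nabla+\alpha X$. Moreover, $(C^*,\bd)$ is
the complex of tractor valued forms which are invariant under the
symmetry.

\subsection{The BGG complex}\label{2.3}

The space $C^k$ consists of the sections of the bundle associated to
$\Lambda^k\g_-^*\otimes\V\cong\Lambda^k\p_+\otimes\V$, with $\alpha$
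dual to $e_-$. On these bundles we have the Lie algebra cohomology
differential $\partial$ of $\g_-$ and the homology differential
$\partial^*$ of $\p_+$. Put
$\cH_k=\ker(\partial^*)/\im(\partial^*)=B\times_HH_k(\p_+,\V)$. All
these bundles are graded by the eigenvalues of $E$, which we call
homogeneities.

Call a differential operator \emph{filtered} if its component from
homogeneity $i$ to homogeneity $j$ has order at most $j-i$, and
vanishes for $j<i$. The symbols of order $j-i$ of the components form
the \emph{weighted symbol}, which is multiplicative under composition. A
complex of filtered operators is elliptic in the sense of
Douglis--Nirenberg if its weighted symbol sequence is exact at all
non--zero covectors.

The next proof uses the homotopy of \cite{CD}. The symbol computation is
an analog of the Rockland property of BGG sequences from \cite{DH}. For
Ricci type, elliptic complexes of this kind were constructed in
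\cite{ES2}.

\begin{thm}\label{bgg}
For any special symplectic manifold $M$ and any representation $\V$,
there is a natural complex of differential operators
\[
\Gamma(\cH_0)\xrightarrow{D}\Gamma(\cH_1)\xrightarrow{D}\cdots
\xrightarrow{D}\Gamma(\cH_{2n+1}),
\]
which is homotopy equivalent to $(C^*,\bd)$ and elliptic in the sense of
Douglis--Nirenberg. For representations of $G$ it is the descended BGG
complex of \cite{PCS3}.
\end{thm}

\begin{proof}
By \eqref{cone}, $\bd$ is the sum of $\partial$, the covariant exterior
derivative of $\eta$, and tensorial terms that raise homogeneity. So
$\bd$ is filtered, with weighted symbol $\partial+\zeta\wedge$ at a
covector $\zeta$. By \cite{Kostant}, $\partial^*\partial$ is invertible
on $\im(\partial^*)$. Since $\bd-\partial$ raises homogeneity, a finite
Neumann series gives a filtered inverse of $\partial^*\bd$ on
$\Gamma(\im(\partial^*))$. Put
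\[
Q=(\partial^*\bd)^{-1}\partial^*,\qquad \Pi=\id-\bd Q-Q\bd.
\]
Then $\Pi$ commutes with $\bd$ and $\partial^*\Pi=0$. Thus $\Pi$ is a
projection onto the subcomplex
$K=\ker(\partial^*)\cap\ker(\partial^*\bd)$, and it is homotopic to the
identity. The natural map $K^k\to\Gamma(\cH_k)$ is injective, since
$\partial^*\bd$ is injective on $\Gamma(\im(\partial^*))$. It is
surjective, since $\partial^*\varphi=0$ implies
$\Pi\varphi=\varphi-Q\bd\varphi$. We define $D$ by transporting $\bd$
along this isomorphism. The conditions defining $K$ are those which
characterize the BGG splitting operators, see Section 4.1 of
\cite{PCS3}. So the last claim follows from Section \ref{2.2}.

All operators used are filtered. Passing to weighted symbols, we see
that the symbol complex of $D$ is homotopy equivalent to
$(\Lambda^*\g_-^*\otimes\V,\partial+\zeta\wedge)$. This computes the
cohomology of $\g_-$ with values in $\V$ twisted by the character
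$\zeta$. If $\zeta\neq0$, choose $v\in\g_{-1}$ with $\zeta(v)\neq0$. On
cochains, $v$ acts as the sum of $\zeta(v)\id$ and a nilpotent map, and
hence invertibly. It acts trivially in cohomology by Cartan's formula,
so the cohomology vanishes.
\end{proof}

We write $\bH^k(M,\V)$ for the cohomology of this complex and identify
it with $H^k(C^*,\bd)$.

\section{Compact special symplectic manifolds}\label{3}

In this section we restrict the conjugacy classes of $X$ that can occur
on a compact manifold. Recall that any $A\in\g$ is uniquely a sum
$A_{\rm e}+A_{\rm h}+A_{\rm n}$ of commuting elements which are
\emph{elliptic}, \emph{hyperbolic} and nilpotent, respectively. The
first two terms mean that the adjoint action is semisimple with
imaginary, respectively real, eigenvalues. The three components commute
with everything that commutes with $A$. In particular, $\h$ contains
the components of each of its elements.

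\subsection{Parallel adjoint tractors}\label{3.1}

Let $\cA=B\times_H\g$. Parallel transport in $\cA$ is by Lie algebra
isomorphisms, so $X_{\rm e}$, $X_{\rm h}$ and $X_{\rm n}$ are parallel
sections. To any parallel section $Y$, viewed as an equivariant function
$B\to\g$, we associate the function $f_Y=\langle Y,e_+\rangle$ on $M$.
Note that $f_X=1$. Such sections give rise to symmetries, as in
Corollary C of \cite{CS}. We need to compare the fixed points of these
symmetries.

\begin{lemma}\label{crit}
Let $M$ be compact and let $Y$ be a parallel section of $\cA$.

(1) Over a critical point of $f_Y$ with critical value $\lambda$, the
function $Y-\lambda X$ has values in $\h$.

(2) If $f_Y$ is equal to a constant $\lambda$, then $Y=\lambda X$.

(3) Let $A,A'\in\h$ be obtained as in (1) from two critical points. If
$A$ is elliptic, then so is $A'$. If $\exp(t\ad A)=\id$ for some
$t\in\R$, then $\exp(t\ad A')=\id$.
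\end{lemma}

\begin{proof}
We first claim that for $b\in B$,
\[
\kappa(T_bB)=\{A\in\g_{-1}\oplus\p:[A,X(b)]\in\h\oplus\p_+\}.
\]
The inclusion $\subset$ follows from \eqref{se}, since $dX$ has values
in $\h\oplus\p_+$. As $\theta+\eta$ is a coframe, it remains to show
that an element $sE+A_1+A_2$ of the right hand side, with
$A_i\in\g_i$, vanishes. The components of its bracket with $X$ in
degrees $-2$, $-1$ and $0$ give successively $s=0$, $A_1=0$ and $A_2=0$.

Since $Y$ is parallel, it is annihilated by the curvature, so $[X,Y]=0$.
Moreover, $Y-f_YX$ has no component in $\g_{-2}$. By the claim there is
a unique $H$--invariant vector field $\xi$ on $B$ with
$\kappa(\xi)=Y-f_YX$. Using \eqref{se}, we compute
\[
\mathcal L_\xi\kappa
=d(\kappa(\xi))+[\kappa,\kappa(\xi)]-(i_\xi\omega)X
=-(df_Y+i_\xi\omega)X.
\]
The left hand side has no component in $\g_{-2}$, so $df_Y=-i_\xi\omega$
and $\mathcal L_\xi\kappa=0$. Hence $\xi$ projects to a Hamiltonian
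vector field for $f_Y$, whose flow $\phi_t$ consists of affine
transformations of $M$.

Over a critical point $x$, the field $\xi$ is vertical. Thus
$A=\kappa(\xi(b))\in\h$ for $b\in B_x$, which proves (1). In the frame
$b$, the map $T_x\phi_t$ is the restriction of $\exp(t\ad A)$ to
$\g_{-1}$. Now $\g_{-1}$ and $e_+$ generate $\g$, and $[A,e_+]=0$. So
$T_x\phi_t=\id$ if and only if $\exp(t\ad A)=\id$, and
$\{T_x\phi_t:t\in\R\}$ is bounded if and only if $A$ is elliptic. If
$f_Y$ is constant, all points are critical and the flow is trivial,
which proves (2).

An affine transformation is determined by its one--jet at a point. This
gives the second statement in (3). Moreover, evaluation on a frame embeds
the group of affine transformations as a closed submanifold of the
frame bundle, see Theorems I.3.2 and II.1.3 of \cite{Kobayashi}. If $A$
is elliptic, the flow therefore has compact closure in that group. Its
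derivatives at any other fixed point are then bounded, so $A'$ is
elliptic.
\end{proof}

\begin{prop}\label{jordan}
If $M$ is compact, then $X$ is elliptic or nilpotent.
\end{prop}

\begin{proof}
Let $c$ be an eigenvalue of $\ad(X_{\rm h})$. Its eigenbundle is a real
parallel subbundle of $\cA$, of rank $m>0$, say. On it,
$\ad(X_{\rm e})$ and $\ad(X_{\rm n})$ are trace--free, so the trace of
the curvature is $-mc\,\omega$. The trace of the curvature of a real
vector bundle is exact, while $\omega$ is not. Hence $c=0$, and so
$X_{\rm h}=0$.

Suppose that $X_{\rm e}$ and $X_{\rm n}$ are both non--zero and put
$Y=X_{\rm e}$. By Lemma \ref{crit}(2), $f_Y$ is not constant. Over a
critical point with value $\lambda$, the element
$(1-\lambda)X_{\rm e}-\lambda X_{\rm n}$ lies in $\h$, and hence so do
both summands. Since $X\notin\h$, we get $\lambda\in\{0,1\}$. Thus $f_Y$
has minimum $0$ and maximum $1$. The corresponding elements of $\h$ are
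$X_{\rm e}$ and $-X_{\rm n}$. The first is elliptic and the second is
not, which contradicts Lemma \ref{crit}(3).
\end{proof}

\subsection{The nilpotent case}\label{3.2}

We exclude non--flat connections with nilpotent $X$ by showing that
their volume form is exact. For manifolds modelled on a homogeneous
space, this strategy goes back to \cite{KO} and \cite{BL}, and it was
extended to non--reductive models in \cite{Morita}. Our manifolds need
not be locally homogeneous, so we work with the structure group of
$\cA$.

Let $N\in\g$ be non--zero and nilpotent. Complete it to an
$\mathfrak{sl}_2$--triple with semisimple element $T$, and let $\g(j)$
be the eigenspace of $\ad(T)$ for the eigenvalue $j$, so that
$N\in\g(2)$. The centralizer of $N$ is $\z=\bigoplus_{j\geq0}\z(j)$,
where $\z(j)=\z\cap\g(j)$. The stabilizer $Z$ of $N$ in
$\operatorname{Aut}(\g)$ is the semi--direct product of the stabilizer
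$Z_0$ of the triple and the unipotent group
$\exp(\bigoplus_{j\geq1}\z(j))$. The group $Z_0$ is a reductive
algebraic group, so it acts completely reducibly on all tensor powers of
$\g$. For these facts see Chapters 3 and 9 of \cite{CM}.

\begin{lemma}\label{rank}
Suppose that $M$ is compact and that a value $N$ of $X$ is nilpotent.
Then for any linear functional $a$ on $\z(2)_\C$ with $a(N)\neq0$, the
skew form $a([\ ,\ ])$ on $\z(1)_\C$ has rank at least $2n$.
\end{lemma}

\begin{proof}
The Lie algebra isomorphisms $\g\to\cA_x$ which map $N$ to $X(x)$ form a
principal $Z$--bundle over $M$. On it, $\nabla$ induces a principal
connection with curvature $-\omega N$. Since $Z/Z_0$ is contractible, we
can choose a reduction to $Z_0$. Write the restriction of the connection
form as $\sum_{j\geq0}\gamma_j$, with $\gamma_j$ having values in
$\z(j)$. Then $\gamma_0$ is a principal connection, and the other
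$\gamma_j$ are horizontal and equivariant. In degrees $0$ and $2$, the
curvature equation reads
\[
d\gamma_0+\tfrac12[\gamma_0,\gamma_0]=0,\qquad
d^{\gamma_0}\gamma_2+\tfrac12[\gamma_1,\gamma_1]=-\omega N.
\]
So every representation of $Z_0$ gives rise to a flat bundle. In the one
associated to $\z(2)$, the element $N$ defines a parallel section, and
the two--forms $\omega N$ and $\beta=-\frac12[\gamma_1,\gamma_1]$ are
closed and cohomologous. Taking $n$th powers in the symmetric algebra,
we see that $\omega^nN^n$ is cohomologous to $\beta^n$ in the flat
bundle associated to $S^n\z(2)$.

Let $c\in\Lambda^2\z(1)^*\otimes\z(2)$ be the bracket, and let
$I\subset S^n\z(2)$ be the span of the values of
$c^n\in\Lambda^{2n}\z(1)^*\otimes S^n\z(2)$. This is a
$Z_0$--submodule, and $\beta^n$ has values in $I$. Suppose that
$N^n\notin I$. As $N^n$ is $Z_0$--invariant, complete reducibility
provides a $Z_0$--invariant functional on $S^n\z(2)$ which vanishes on
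$I$ and equals $1$ on $N^n$. Applying it, we find that $\omega^n$ is
exact, which is impossible.

Hence $N^n\in I$. The algebra homomorphism $S^*\z(2)\to\C$ induced by
$a$ does not vanish on $N^n$, so it does not vanish on $I$. This means
that $(a\circ c)^n\neq0$.
\end{proof}

The resulting algebraic condition turns out to be very restrictive.

\begin{lemma}\label{minimal}
If a non--zero nilpotent element $N\in\g$ satisfies the conclusion of
Lemma \ref{rank}, then it is a highest root vector in $\g_\C$.
\end{lemma}

\begin{proof}
We work in the complexification throughout. Choose a Cartan subalgebra
containing $T$ and positive roots for which $T$ is dominant. Let $\mu$
be the highest root and $v$ a root vector for $-\mu$. Then
$d:=\mu(T)\geq2$ is the largest eigenvalue of $\ad(T)$.

Let $\Delta_1$ be the set of roots $\beta$ for which $\mu-\beta$ is a
root. These are the roots of degree one in the contact grading
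determined by $\mu$, so $|\Delta_1|=2n$. The degree zero part of that
grading acts faithfully on the degree one part. Thus every root other
than $\pm\mu$ and the elements of $\pm\Delta_1$ is a difference of two
elements of $\Delta_1$. Let $r$ be the number of $\beta\in\Delta_1$ with
$\beta(T)=1$. Then the restriction of $\ad(v)$ to $\g(1)$ has rank $r$.

Suppose that $d\geq3$. By the representation theory of
$\mathfrak{sl}_2$, we have $[N,v]\neq0$. Choose $w$ with
$\langle[N,v],w\rangle\neq0$ and put $a(Y)=\langle[Y,v],w\rangle$. The
subspace $\{Y\in\z(1):[Y,v]=0\}$ has codimension at most $r$ and is
isotropic for $a([\ ,\ ])$. So this form has rank at most $2r$, and we
get $r\geq n$. The involution $\beta\mapsto\mu-\beta$ of $\Delta_1$
exchanges the values $1$ and $d-1\neq1$ of $\beta(T)$. Hence exactly $n$
elements of $\Delta_1$ take the value $1$ on $T$, and the other $n$ take
the value $d-1$. The roots of degree zero then take values in
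$\{0,\pm(d-2)\}$. In particular, $\g(\pm d)$ are one--dimensional.

If $d$ is odd, this is impossible, because
$\langle\ad(N)^d\,\cdot\,,\,\cdot\,\rangle$ is a non--degenerate skew
form on $\g(-d)$. If $d$ is even, all odd eigenvalues of $\ad(T)$ come
from $\pm\Delta_1$, so $\dim\g(1)=\dim\g(d-1)=n$. The surjection
$\ad(N)^{(d-2)/2}:\g(1)\to\g(d-1)$ is then injective. Thus $\z(1)=0$,
which contradicts the assumption on the rank.

Therefore $d=2$. The lowest component $\g(-2)$ is irreducible under the
connected group with Lie algebra $\g(0)$, so it is spanned by the
conjugates of $v$. Conjugating our choices by this group, which fixes
$T$, we may assume that $\langle N,v\rangle\neq0$. For
$a=\langle\,\cdot\,,v\rangle$, the form
$a([Y,Y'])=\langle Y,[Y',v]\rangle$ has rank at most $r$. Hence $r=2n$.
So all elements of $\Delta_1$ take the value $1$ on $T$, and all roots
of degree zero vanish on $T$. Thus $\g(2)$ is the root space of $\mu$,
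and it contains $N$.
\end{proof}

\begin{thm}\label{dichotomy}
On a compact special symplectic manifold of any type, either the
connection is flat or $X$ is elliptic.
\end{thm}

\begin{proof}
If $X$ is not elliptic, it is nilpotent by Proposition \ref{jordan}. Its
values are then highest root vectors by Lemmas \ref{rank} and
\ref{minimal}, and $M$ is flat by Lemma \ref{alg}(1).
\end{proof}

\subsection{Example: Ricci type and bi--Lagrangean type}\label{3.3}

For the two types that are treated in detail in Section 3 of
\cite{PCS3}, the standard representation allows us to analyze the
elliptic case as well.

\begin{thm}\label{ricci}
(1) Let $M$ be compact with a non--flat connection of Ricci type. Then
$X^2=-a^2\id$ in the standard representation, for some $a>0$. The
connection is the Levi--Civita connection of a pseudo--K\"ahler metric
with K\"ahler form $\omega$ and constant non--zero holomorphic sectional
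curvature.

(2) A connection of Ricci type on a compact manifold is flat if and only
if the first real Pontryagin class vanishes. In particular, for $n\geq2$
every connection of Ricci type on $T^{2n}$ is flat, for any symplectic
form.

(3) Every compact Bochner--bi--Lagrangean manifold is flat.
\end{thm}

\begin{proof}
(1) Here $\g=\mathfrak{sp}(2n+2,\R)$, and $X$ is elliptic by Theorem
\ref{dichotomy}. Let $\cT$ be the bundle associated to the standard
representation and $\Omega$ its parallel symplectic form. A non--zero
vector annihilated by $\p_+$ is $H$--invariant, so it defines a section
$z$ of $\cT$, and $\nabla z=\theta\cdot z$. Scale $\Omega$ so that
$\Omega(z,Xz)=\Omega(z,e_-z)=1$. Differentiating this equation and using
the definition of $\omega$, respectively, we get
\begin{equation}\label{z}
\Omega(\nabla z,Xz)=0,\qquad
\omega(v,w)=2\Omega(\nabla_vz,\nabla_wz).
\end{equation}

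Decompose $\cT=\cT'\oplus\cT''$ into the kernel and the image of $X$.
This splitting is parallel and $\Omega$--orthogonal. Write $z=z'+z''$
and accordingly $\omega=\omega'+\omega''$. Since $\cT'$ is flat,
$\omega'$ is the exterior derivative of $\Omega(z',\nabla z')$. By
\eqref{z}, $\nabla z''$ has values in a hyperplane of $\cT''$. So
$\omega''$ has rank at most $\rk(\cT'')-2=2n-\rk(\cT')$. As
$[\omega'']^n=[\omega]^n\neq0$, we conclude that $\cT'=0$.

Let $a_1^2<\dots<a_r^2$ be the eigenvalues of $-X^2$, where all $a_i>0$,
and suppose that $r\geq2$. Let $Y$ be equal to $X$ on the eigenbundle
for $a_r^2$ and zero on the other eigenbundles. This is a parallel
section of $\cA$ which is not a multiple of $X$. At a critical point of
$f_Y$, the element $Y-\lambda X\in\h$ annihilates $z$. Since $X$ is
invertible, $\lambda\in\{0,1\}$. Both values occur, because $f_Y$ is not
constant. For $t=2\pi/a_r$ we have $\exp(tY)=\id$, so Lemma
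\ref{crit}(3) gives $\exp(t(Y-X))=\pm\id$ on $\cT$. The sign is $+$,
since $Y-X$ has a kernel. Hence $a_1/a_r$ is an integer, which is
absurd. This proves $X^2=-a^2\id$.

It follows that $\ad(X)^3=-4a^2\ad(X)$. By Lemma \ref{alg}(2), $X_1=0$
and $X_0$ is parallel. So $X$ preserves the splitting
$\cT=\R^2\oplus TM$ and acts by $X_0$ on $TM$. Therefore $J=X_0/a$ is a
parallel complex structure compatible with $\omega$, and
$\omega(\,\cdot\,,J\,\cdot\,)$ is a parallel pseudo--K\"ahler metric. By
\eqref{curv}, its curvature at each point is invariant under the
stabilizer of $X_0$ in $H$, which is the full unitary group. Thus the
holomorphic sectional curvature is constant.

(2) A flat connection has vanishing Pontryagin forms. In the non--flat
case, $p_1(TM)=p_1(\cT)$ is a non--zero multiple of
$\tr(X^2)[\omega]^2$. This is non--zero by (1), since $n\geq2$.

(3) Here $\g=\mathfrak{sl}(n+2,\R)$. Suppose that $M$ is not flat, so
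that $X$ is elliptic. The trace--free part $Y$ of $X^2$ is a hyperbolic
parallel section of $\cA$. At a critical point of $f_Y$, the elliptic
component $-\lambda X$ of $Y-\lambda X$ lies in $\h$, so $\lambda=0$.
Hence $f_Y=0$, so $Y=0$ and $X^2=-a^2\id$. As before, $X_1=0$.

The algebra $\h$ consists of the trace--free matrices
$\operatorname{diag}(c,A,c)$. Let $\chi$ be the character which maps
such a matrix to $c$. Now $X$ preserves the plane spanned by the first
and the last basis vector, and its trace there is $2\chi(X_0)$. Since
$X^2=-a^2\id$, we get $X_0=\operatorname{diag}(0,A,0)$ with
$A^2=-a^2\id$. So $X_0$ acts invertibly on $\g_{-1}$. We can write
$\chi=\langle C,\,\cdot\,\rangle$ with $C$ central in $\h$, and $C$ also
acts invertibly on $\g_{-1}$.

By \eqref{curv}, $\kappa_1$ is a non--zero multiple of
$[e_+,[X_0,\theta]]$. For $v,w\in\g_{-1}$ we have
\[
\langle C,[v,[e_+,[X_0,w]]]\rangle=\omega(C\cdot v,X_0\cdot w),
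\]
which is skew in $v$ and $w$, since $[C,X_0]=0$. Hence $\chi(R)$ is a
non--zero multiple of this non--degenerate form. But $\chi(R)$ is the
curvature of a real line bundle, so it is exact. This is impossible on a
compact manifold.
\end{proof}

\section{The cohomology of the BGG complexes}\label{4}

We now return to the complex $(C^*,\bd)$. On any special symplectic
manifold, its cohomology is governed by the cohomology of the two flat
bundles and one class of degree two. The main theorem amounts to
identifying this class.

\subsection{The connecting homomorphism}\label{4.1}

Choose a bundle map $s:\cW_2\to\cV$ which splits the projection. Then
$\nabla s$ has values in $\operatorname{Hom}(\cW_2,\im(X))$. So we can
choose $b\in\Omega^1(M,\operatorname{Hom}(\cW_2,\cV))$ with
$Xb=\nabla s$, and we put
\[
\varepsilon:=\omega\,s+d^\nabla b.
\]
Since $(d^\nabla)^2=-\omega X$, we get $X\varepsilon=0$ and
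$d^\nabla\varepsilon=0$. Thus $\varepsilon$ is a closed two--form with
values in $\operatorname{Hom}(\cW_2,\cW_1)$.

The following sequence is a version of Theorem 4.4 of \cite{PCS3} which
needs no contactification. Its existence can also be deduced from Lemma
1 of \cite{ES2}. We give a direct proof, since we need the formula for
the connecting homomorphism.

\begin{prop}\label{les}
For any special symplectic manifold and any representation there is a
long exact sequence
\begin{multline*}
\cdots\to H^k(M,\cW_1)\xrightarrow{j}\bH^k(M,\V)
\xrightarrow{\pi}H^{k-1}(M,\cW_2)\\
\xrightarrow{[\varepsilon]\wedge}H^{k+1}(M,\cW_1)\to\cdots,
\end{multline*}
where $j$ is induced by the inclusion and $\pi$ by
$\varphi+\alpha\wedge\psi\mapsto\psi\bmod\im(X)$.
\end{prop}

\begin{proof}
By \eqref{cone}, $\Omega^*(M,\cW_1)$ is a subcomplex of $C^*$, and $\pi$
maps the quotient complex onto $(\Omega^{*-1}(M,\cW_2),-d^\nabla)$. The
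kernel of this map consists of the $\varphi+\alpha\wedge\psi$ for which
$\varphi$ has values in $\cV/\cW_1$ and $\psi$ has values in $\im(X)$.
Since $X:\cV/\cW_1\to\im(X)$ is a parallel isomorphism,
$\varphi+\alpha\wedge\psi\mapsto X^{-1}\psi$ is a contracting homotopy
for this kernel. This gives the long exact sequence. For a closed form
$\sigma$ with values in $\cW_2$, formula \eqref{cone} yields
\[
\bd(b\wedge\sigma+\alpha\wedge s\sigma)=\varepsilon\wedge\sigma,
\]
which identifies the connecting homomorphism.
\end{proof}

\subsection{The main result}\label{4.2}

Recall that $L$ denotes the product with $[\omega]$.

\begin{thm}\label{main}
Let $M$ be a special symplectic manifold of any type and let $\V$ be a
representation. Assume one of the following conditions.
\begin{enumerate}
\item[(a)] $M$ is compact and not flat.
\item[(b)] $M$ is simply connected.
\item[(c)] $M$ is a PCS--quotient, in the sense of \cite{PCS3}, of a
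connected open subset of $G/P$, and $\V$ is a representation of $G$.
\end{enumerate}
Then for each $k$ there is an exact sequence
\begin{multline}\label{gysin}
0\to H^k(M,\cW_1)/L\big(H^{k-2}(M,\cW_1)\big)\xrightarrow{j}\bH^k(M,\V)\\
\xrightarrow{\pi}\ker\big(L:H^{k-1}(M,\cW_2)\to H^{k+1}(M,\cW_2)\big)\to0.
\end{multline}
In case (a), the natural map $\cW_1\to\cW_2$ is an isomorphism. In cases
(b) and (c), both flat bundles are trivial.
\end{thm}

\begin{proof}
We first compute $\varepsilon$ in two situations.

(i) Suppose that $X$ acts semisimply on $\cV$. Then
$\cV=\cW_1\oplus\im(X)$, so $\cW_1\cong\cW_2$. We can take for $s$ the
parallel splitting with image $\cW_1$, and $b=0$. Then
$\varepsilon=\omega\id$.

(ii) Suppose that $\omega=d\tau$ and that the flat connection
$\nabla+\tau X$ has a global parallel frame. In this frame $X$ is
constant, and we can choose $s$ to be constant, too. Then
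$\nabla s=-\tau Xs$, so we can take $b=-\tau s$. This gives
$\varepsilon=\tau\wedge\nabla s=0$, and also $L=0$.

In both situations, \eqref{gysin} follows from Proposition \ref{les}. It
remains to show that one of them always occurs.

In case (a), $X$ is elliptic by Theorem \ref{dichotomy}. So it acts
semisimply in every representation and (i) applies.

In case (b), all flat bundles are trivial, and (ii) applies if $\omega$
is exact. Otherwise we use a standard holonomy argument, compare
\cite{TZ2}. By the Hurewicz theorem there is a smooth map from a disc to
$M$ which is constant on the boundary and has symplectic area $c\neq0$.
On the disc, write the pullback of $\omega$ as $d\tau$. The connection
$\nabla+\tau X$ on the pullback of $\cV$ is flat, so its holonomy along
the boundary is trivial. This holonomy is $\exp(-cX)$. Hence $X$ acts
semisimply and (i) applies.

In case (c), let $q:M^\#\to M$ be the quotient map and $\alpha$ the
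contact form. By Section \ref{2.2}, $q^*\nabla+\alpha X$ is the tractor
connection of an open subset of $G/P$, so it has a global parallel
frame. The fibers of $q$ are connected, so $\cW_1$ and $\cW_2$ are
trivial. If some fiber is a closed orbit of period $c$, the holonomy
along it is $\exp(-cX)=\id$, and (i) applies. Otherwise the flow
identifies each fiber with an open interval, uniquely up to translation.
We can then form convex combinations of local sections of $q$, and a
partition of unity produces a global section. Pulling back $\alpha$ and
the parallel frame along this section, we see that (ii) applies.
\end{proof}

Case (c) extends the conclusion of Theorems 4.4 and 4.5 of \cite{PCS3}
to arbitrary $X$. For $M=\C P^n$, the sequence \eqref{gysin} leaves only
the degrees $0$ and $2n+1$, which is Theorem 4.6 of that reference.

\subsection{Examples}\label{4.3}

Let $M$ be compact with a non--flat connection of Ricci type. By Theorem
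\ref{ricci}, $X/a$ is a complex structure on $\R^{2n+2}$. Its
centralizer in $Sp(2n+2,\R)$ is a unitary group $U(p,q)$ with $p+q=n+1$
and center $\exp(\R X)$. So $\mathbb W=\{v\in\V:X\cdot v=0\}$ is a
representation of $PU(p,q)$. The connection on $\cT$ is projectively
flat, and $\nabla z$ is a complex linear isomorphism from $TM$ onto
$(\C z)^\perp$. By \eqref{z}, the line $\C z$ defines a local homothety
from the universal cover of $M$ to the projective model of the space
form, so this is its developing map. Hence $\cW_1\cong\cW_2$ is the
local system obtained from $\mathbb W$ and the holonomy representation
$\pi_1(M)\to PU(p,q)$.

\begin{cor}\label{cor}
Let $M$ be compact with a non--flat connection of Ricci type, and let
$\V$ be an irreducible representation of $\mathfrak{sp}(2n+2,\R)$.

(1) If $-\id\in Sp(2n+2,\R)$ acts non--trivially on $\V$, which is the
parity excluded in Theorem 3.2 of \cite{PCS3}, then $\bH^k(M,\V)=0$ for
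all $k$.

(2) If $M=\Gamma\backslash\C H^n$ is a compact ball quotient, then for
$k\leq n$ both $\bH^k(M,\V)$ and $\bH^{2n+1-k}(M,\V)$ are isomorphic to
the primitive part of $H^k(\Gamma,\mathbb W)$.
\end{cor}

\begin{proof}
(1) The element $\exp(\pi X/a)=-\id$ acts as $-\id$ on $\V$ and
trivially on $\mathbb W$. So $\mathbb W=0$.

(2) By the Borel density theorem, $\mathbb W$ is a semisimple
$\Gamma$--module. For a semisimple local system on a compact K\"ahler
manifold, $L^{n-k}:H^k\to H^{2n-k}$ is an isomorphism, see Lemma 2.6 of
\cite{Simpson}. Insert the resulting Lefschetz decomposition into
\eqref{gysin}.
\end{proof}

Finally, we show that flat manifolds have to be excluded from case (a)
of Theorem \ref{main}.

\begin{prop}\label{torus}
Let $M$ be the quotient of $\g_{-1}$ by a lattice, with its standard
flat connection. Then $\bH^k(M,\V)\cong H^k(\g_-,\V)$ for all $k$ and
all $\V$. For the standard representation of $\mathfrak{sp}(2n+2,\R)$,
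the kernel of $j$ in degree two is not equal to $L(H^0(M,\cW_1))$, so
\eqref{gysin} fails.
\end{prop}

\begin{proof}
In the standard frame, $\nabla=d+\theta$ and $X=e_-$. So the elements of
$C^*$ with constant coefficients form the standard complex of $\g_-$
with values in $\V$. We argue as in Nomizu's theorem \cite{Nomizu}. The
module $\V$ has a $\g_-$--invariant filtration with trivial quotients.
For trivial coefficients, $C^*$ is the mapping cone of $\omega\wedge$ on
$\Omega^*(M)$, and constant forms compute the cohomology of a torus. The
first claim follows by the five lemma.

Decompose the standard representation as
$\V_1\oplus\V_0\oplus\V_{-1}$ according to the eigenvalues of $E$. Then
$\cW_1$ and $\cW_2$ correspond to $\V_0\oplus\V_{-1}$ and $\V/\V_{-1}$,
respectively. A parallel section of $\cW_1$ has a constant component
$v\in\V_0$ for which $\theta\cdot v$ is exact, so $v=0$. Thus
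$L(H^0(M,\cW_1))$ maps to zero under the projection
$H^2(M,\cW_1)\to H^2(M)\otimes\V_0$.

On the other hand, any $0\neq v\in\V_0$ defines a parallel section of
$\cW_2$. Let $s$ be the splitting given by the grading. We can choose
$b$ such that $bv=\beta\otimes v_1$, where $v_1$ spans $\V_1$ and
$\beta$ is a constant one--form. Then
$\varepsilon v=\omega\,v+(\theta\cdot v_1)\wedge\beta$ is a constant
$\V_0$--valued two--form. On $\ker(\beta)$ it equals $\omega\,v$, which
is non--zero since $n\geq2$. Hence $[\varepsilon v]$ has non--zero image
in $H^2(M)\otimes\V_0$, while it lies in $\ker(j)$ by Proposition
\ref{les}.
\end{proof}

\begin{remark}
Two questions are not settled here. On general compact flat manifolds we
only have the description in Proposition \ref{les}. Moreover, for $\g$
not of type $A$ or $C$, we do not decide whether a compact example with
elliptic $X$ has to be locally symmetric. Theorem \ref{main} applies to
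these manifolds regardless of the answer.
\end{remark}

\end{document}
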